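# Dynamical Tadpoles, Cobordism Charge, and the Sharp Distance to the End of the World

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Finite Distance proposal of Buratti, Delgado and Uranga, with its optimal constant, for positive potentials of bounded logarithmic slope, $|\nabla V|\le\gamma V$. Suppose a maximal spatial slice has a cross-section with non-zero cobordism charge, such as a torus, on which the tadpole is at least $\mathcal T$. We show that the configuration cannot be continued on both sides beyond a distance $\Delta$ with $\mathcal T\Delta^2\le C(d,\gamma)$, and we determine the best $C$. The result holds in any dimension $d\ge3$, for any number of scalars and any extra matter of non-negative energy. The solution need not be static or homogeneous. For $\gamma\le\gamma_c=2\sqrt{(d-1)/(d-2)}$ space must end on both sides. For $\gamma>\gamma_c$ a single wall suffices only if its tension is somewhere at most $-\sqrt{8V/(\gamma^2-\gamma_c^2)}$, a bound saturated by the D8/O8 solution. We apply the results to massive IIA, M-theory on K3 and the 10d non-supersymmetric strings.

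## 1 Introduction and Conclusions

A scalar potential with non-zero gradient is a dynamical tadpole, and it forces the fields to vary over spacetime [1, 2]. From a range of string examples, Buratti, Delgado and Uranga [3] drew two lessons. The first (Finite Distance) is that a tadpole of strength $\mathcal T$ limits the extent of space to a distance $\Delta$, with $\Delta^{-2}\sim\mathcal T$ in their non-AdS examples. The second (Dynamical Cobordism) is that space is then cut off by a defect of the kind predicted by the cobordism conjecture [4].

Later support for the first lesson has relied on special ansätze. More examples appeared in [5]. In [6] the scaling was derived asymptotically, close to an assumed singularity, for solutions depending on one coordinate. That paper also asked for a general criterion distinguishing solutions with one end from those with two. Exact solutions for exponential potentials, and their boundary sources, are studied in [7, 8], intersecting walls in [9], and criteria for admissible singularities in [10].

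The closest result without spatial symmetry that we know is due to Reiris [11]. He obtained gradient estimates for static Einstein-scalar solutions, and excluded complete ones for a class of potentials including the exponential. His argument uses staticity and the scalar equation of motion. It does not cover fluxes that balance the tadpole in that equation, which is a main mechanism in [3].

In this work we use only the Hamiltonian constraint. Let $V>0$, let $\mathcal T=|\nabla V|\le\gamma V$, and define

$$\kappa=\frac{d-1}{d-2},\qquad \gamma_c=2\sqrt\kappa,\qquad \beta=\frac{\gamma}{\gamma_c}.\tag{1.1}$$

Consider a smooth region of a maximal slice whose cross-sections carry the cobordism charge defined in section 2.2. This includes every static flat-sliced running solution, and arbitrarily large periodic deformations of it that retain a maximal slice. We prove two statements.

- ***Sharp Finite Distance.*** *If the tadpole is at least $\mathcal T_*$ on a cross-section, the distance $\Delta$ from it to the nearer end of the region obeys*
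$$\mathcal T_*\,\Delta^2\le C(d,\gamma)=\frac{2\gamma}{\kappa}\,c(\beta)^2.\tag{1.2}$$
*Here $c(\beta)$ is the value of $\rho$ at which the regular solution of*
$$\beta^2(\rho f')^2+\rho f'=\rho^2-f+f^2,\qquad f(0)=0,\tag{1.3}$$
*reaches $f=1$. No smaller constant works, for any $d$ and $\gamma$. For $\beta\ge1$ one has $3+\beta^2\le c^2\le\frac{12}{5}(1+\beta^2)$.*

- ***One End or Two.*** *For $\gamma\le\gamma_c$ the region cannot extend to infinity on either side. For $\gamma>\gamma_c$, a wall bounding a semi-infinite region has a point where its tension obeys*
$$\sigma\le-\sqrt{\frac{8V}{\gamma^2-\gamma_c^2}}.\tag{1.4}$$
*Both the threshold $\gamma_c$ and the bound (1.4) are sharp.*

Our geometric tool is known. It is the obstruction to wide bands of positive scalar curvature, due to Gromov and Lawson and to Gromov [12], in the Dirac operator form of Cecchini and Zeidler [13] (see also [14]). It has been extended to initial data and to spectral curvature bounds [15], and its qualitative version has been used in string cosmology [16].

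These estimates take a lower bound on curvature as input. A tadpole supplies no uniform positive bound, because the scalars can run to regions where $V$ is arbitrarily small. The new step is to balance the potential energy saved in this way against the gradient energy it costs. We do so exactly, with a version of the fake superpotentials of [17] that also depends on the distance still to be travelled.

Some questions remain open:

- Our constant is optimal among solutions with a maximal slice. Exactly static solutions may obey a smaller one.
- We work with the classical two-derivative action. This locates the end of the configuration, but does not identify the microscopic defect.
- Negative potentials, and hence the conifold example of [3], are not covered.

The paper is organized as follows. Section 2 sets up the problem. In Section 3 we prove (1.2), show that it is optimal, and estimate the constant. Section 4 discusses the ends of space and proves (1.4). Section 5 treats string examples. Appendix A proves the geometric lemma in the form we need.

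## 2 Tadpoles, curvature and cobordism charge

### 2.1 The tadpole as a source of spatial curvature

We consider, in $d=n+1\ge3$ dimensions and in Planck units,

$$S=\int d^dx\sqrt{-g}\,\Big[\tfrac12R_d-\tfrac12G_{ab}\,\partial\phi^a\partial\phi^b-V(\phi)\Big]+S_{\rm matter}.\tag{2.1}$$

The field space metric $G_{ab}$ is any Riemannian metric. The matter may couple to the scalars in any way, provided its energy density $\mathcal E$ is non-negative. This allows $p$-form fluxes, gauge fields and smooth distributions of positive tension branes. We assume

$$V>0,\qquad \mathcal T=|\nabla V|\le\gamma V\tag{2.2}$$

for some $\gamma>0$. For example, any finite sum of positive exponentials of canonical scalars obeys (2.2).

Take a spatial slice with scalar curvature $R$ and extrinsic curvature $K$. The Hamiltonian constraint is

$$R+({\rm tr}K)^2-|K|^2=|\dot\phi|^2+|d\phi|^2+2V+2\mathcal E,$$

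where $d\phi$ is the spatial gradient. On a maximal slice, ${\rm tr}K=0$, it gives $R\ge|d\phi|^2+2V$. Constant time slices of static solutions are maximal.

Define

$$\mu=\sqrt{\kappa V/2},\qquad q=\tfrac12\sqrt\kappa\,|d\phi|.$$

The constraint and (2.2) then imply

$$\frac\kappa4R\ge q^2+\mu^2,\qquad |d\mu|\le2\beta q\mu.\tag{2.3}$$

These two inequalities are all we will use.

### 2.2 Charged bands

A *band* is a compact connected spin $n$-manifold $X$ whose boundary components are divided into two non-empty sets $\partial_-$ and $\partial_+$. A *cross-section* is a closed hypersurface $\Sigma$ in the interior that divides $X$ into pieces $X_\pm\supset\partial_\pm$. We call the band *charged* if there is a smooth map $p:X\to\mathbf T^k=\mathbf R^k/\mathbf Z^k$, for some $k\ge0$, such that

$$Q=\int_\Sigma\hat A(T\Sigma)\wedge p^*(dx^1\wedge\dots\wedge dx^k)\ne0.\tag{2.4}$$

The number $Q$ depends only on the class of $(\Sigma,p)$ in $\Omega^{\rm Spin}_{n-1}(\mathbf T^k)$. It can therefore be evaluated on any cross-section, or on $\partial_\pm$.

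The basic example is $\mathbf T^{n-1}\times[0,1]$. Any slab of a solution that is homogeneous or periodic in $n-1$ directions gives such a band after a quotient. The periods are arbitrary and will not appear in the bounds. Another example is ${\rm K3}\times\mathbf T^{n-5}\times[0,1]$. In general $X$ need not be a product.

Let $H$ be the mean curvature of $\partial X$, defined as the divergence of the outward unit normal.

**Lemma 1.** *On a charged band with any smooth metric, there is no Lipschitz function $w$ and constant $\delta>0$ such that*

$$\frac\kappa4R+w^2-|dw|\ge\delta\ \text{ almost everywhere},\qquad \frac\kappa2H\mp w\ge0\ \text{ on }\partial_\pm.\tag{2.5}$$

This is essentially the estimate of [13], and we prove it for all $n\geq 2$ in Appendix A. From now on $X$ is a charged band with smooth fields obeying (2.3).

## 3 The finite distance bound

### 3.1 A superpotential for finite distances

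We will build $w$ from a function $W(m,s)$ of a mass scale $m>0$ and a remaining distance $s>0$, chosen to satisfy

$$W_s+\beta^2(mW_m)^2=m^2+W^2.\tag{3.1}$$

Subscripts denote derivatives. Without the term $W_s$, this is the usual relation between an exponential potential and a fake superpotential. We set

$$W(m,s)=mF(ms),\qquad F(\rho)=\frac{f(\rho)-1}{\rho}.$$

Then $W_m=f'(ms)$ and $W_s=m^2F'(ms)$, and (3.1) becomes (1.3). In terms of $F$ it reads

$$F'+\beta^2(F+\rho F')^2=1+F^2.\tag{3.2}$$

**Lemma 2.** *Equation (1.3) has a unique solution analytic at $\rho=0$. It exists for all $\rho>0$, with $f'>0$ and $F'>0$. The function $F$ increases from $-\infty$ to*

$$F_\infty=\begin{cases}+\infty,&\beta\le1,\\ (\beta^2-1)^{-1/2},&\beta>1.\end{cases}\tag{3.3}$$

*In particular $F$ has exactly one zero, $c(\beta)$.*

*Proof.* On the branch where $\rho f'$ vanishes at the origin, (1.3) is

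$$\rho f'=P(z),\qquad z=\rho^2-f+f^2,\qquad P(z)=\frac{\sqrt{1+4\beta^2z}-1}{2\beta^2}.\tag{3.4}$$

The Briot–Bouquet theorem [18] applies to equations $\rho f'=g(\rho,f)$ with $g$ analytic and $g(0,0)=0$. It gives a unique analytic solution with $f(0)=0$, provided $g_f(0,0)$ is not a positive integer. Here $g_f(0,0)=-1$, and the solution starts as $f=\rho^2/3+\dots$.

Hence $z>0$ for small $\rho>0$. At a first zero of $z$ we would have $f'=0$ and so $z'=2\rho>0$, which is impossible. Thus $z$, $f'$ and $f$ stay positive. Moreover $\rho f'\le\sqrt z/\beta\le(\rho+f)/\beta$, so the solution exists for all $\rho$.

For $\beta>1$ the line $1+\rho/\sqrt{\beta^2-1}$ also solves (3.4). By uniqueness $f$ stays strictly below it, so $F<(\beta^2-1)^{-1/2}$.

Near the origin $F\simeq-1/\rho$ and $F'>0$. If $F'$ vanished somewhere, then $F=f'>0$ there, and (3.2) would give $(\beta^2-1)F^2=1$. This is impossible for $\beta\le1$ and has just been excluded for $\beta>1$. So $F'>0$ everywhere.

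Finally, suppose the limit $F_\infty$ is finite. It is non-negative because $F>-1/\rho$. There is a sequence $\rho\to\infty$ along which $\rho F'\to0$, since otherwise $F$ would diverge. Along it, (3.2) gives $(\beta^2-1)F_\infty^2=1$. This proves (3.3). ∎

The next lemma explains the choice (3.1).

**Lemma 3.** *Let $0<\lambda<1$ and $\ell,\Lambda>0$. Let $r\geq0$ and $M>0$ be Lipschitz functions on $X$ with $|dr|\le1$, $M\le\lambda\mu$ and $|dM|\le2\beta qM$. Define*

$$w_\ell=\begin{cases}\max\{W(M,\ell-r),\,-\Lambda\},&r<\ell,\\ -\Lambda,&r\ge\ell.\end{cases}$$

*Then $w_\ell$ is Lipschitz, and almost everywhere*

$$\frac\kappa4R+w_\ell^2-|dw_\ell|\ge(1-\lambda^2)\mu^2.\tag{3.5}$$

*Proof.* We have $W(M,s)\le W(\max M,s)\to-\infty$ as $s\to0$. So $w_\ell=-\Lambda$ in a neighbourhood of $\{r\ge\ell\}$, and $w_\ell$ is Lipschitz. On the set where $w_\ell=-\Lambda$, its gradient vanishes almost everywhere and (3.5) follows from (2.3).

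Elsewhere, the positivity of $W_s$ and $W_m$ gives $|dw_\ell|\le W_s+2\beta qMW_m$. Using (2.3) and then (3.1),

$$\begin{aligned}\frac\kappa4R+w_\ell^2-|dw_\ell|&\ge q^2+\mu^2+W^2-W_s-2\beta qMW_m\\&=(q-\beta MW_m)^2+\mu^2-M^2\ \ge\ (1-\lambda^2)\mu^2.\qquad ∎\end{aligned}$$

Since $X$ is compact, the right side of (3.5) is bounded below by some $\delta>0$.

### 3.2 The maximal distance

**Theorem 1.** *Let $\Sigma$ be a cross-section of $X$. Set $\mu_*=\min_\Sigma\mu$ and $\Delta_\pm={\rm dist}(\Sigma,\partial_\pm)$. Then*

$$F(\mu_*\Delta_+)+F(\mu_*\Delta_-)\le0.\tag{3.6}$$

*In particular $\Delta=\min(\Delta_+,\Delta_-)$ obeys $\mu_*\Delta\le c(\beta)$, and (1.2) holds.*

*Proof.* Suppose the sum in (3.6) is positive. It stays positive if we replace $\mu_*$ by $m=\lambda\mu_*$, with $\lambda<1$ close to 1. Since $F\to-\infty$ at the origin, there are $\ell_\pm\in(0,\Delta_\pm)$ with

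$$W(m,\ell_+)+W(m,\ell_-)=0.\tag{3.7}$$

Apply Lemma 3 with $r={\rm dist}(\cdot,\Sigma)$ and $M=\lambda\min(\mu,\mu_*)$. Take $\Lambda$ larger than both $|W(m,\ell_+)|$ and $\frac\kappa2\max|H|$, and set

$$w=w_{\ell_+}\ \text{ on }X_+,\qquad w=-w_{\ell_-}\ \text{ on }X_-.$$

On $\Sigma$ we have $M=m$ and $r=0$, so the two definitions agree by (3.7). Hence $w$ is Lipschitz, and it obeys the bulk inequality in (2.5). On $\partial_\pm$ we have $r>\ell_\pm$, so $w=\mp\Lambda$ and $\frac\kappa2H\mp w=\frac\kappa2H+\Lambda\ge0$. This contradicts Lemma 1 and proves (3.6).

At least one term in (3.6) is non-positive, so $\mu_*\Delta\le c(\beta)$. Finally,

$$\mathcal T_*\le\min_\Sigma|\nabla V|\le\gamma\min_\Sigma V=\frac{2\gamma}{\kappa}\mu_*^2,$$

which gives (1.2). ∎

The only scale in the theorem is the value of the potential on $\Sigma$. Away from $\Sigma$ the potential may become arbitrarily small.

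As a check, for a constant potential ($\beta=0$) equation (3.2) is solved by $F=-\cot\rho$ on $(0,\pi)$. Then (3.6) becomes $\Delta_++\Delta_-\le\pi/\mu$, which is Gromov's sharp width inequality [12].

### 3.3 The bound is optimal

**Theorem 2.** *Take one canonical scalar with $V=V_0e^{\gamma\phi}$ and no other matter. Let $\mu_*,\Delta_\pm>0$ satisfy (3.6) strictly. Then these values are realized by a smooth solution, on a band $\mathbf T^{n-1}\times[-\Delta_-,\Delta_+]$ in a slice with $K=0$.*

*Proof.* We construct initial data with $K=0$, $\dot\phi=0$, $\phi=\phi(y)$ and metric $dy^2+b(y)^2d\vec x^{\,2}$. The momentum constraint is trivial. With $\theta=\frac n2\,b'/b$ one has $\frac\kappa4R=-\theta'-\theta^2$, so the Hamiltonian constraint is

$$\theta'=-\theta^2-q^2-\mu^2,\qquad q=\frac{|\mu'|}{2\beta\mu}.\tag{3.8}$$

We may choose any positive profile $\mu(y)$, since it determines $\phi(y)$.

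As $F_\infty>0$, there are $\ell_\pm>\Delta_\pm$ with $F(\mu_*\ell_+)+F(\mu_*\ell_-)=0$. On $0\le y<\ell_+$ define

$$\mu'=-2\beta^2\mu^2\,W_m(\mu,\ell_+-y),\qquad \mu(0)=\mu_*,\qquad \theta=W(\mu,\ell_+-y).\tag{3.9}$$

Here $\mu$ decreases, so $(1/\mu)'=2\beta^2f'$ is bounded and $\mu$ stays positive on the whole interval. We have $q=\beta\mu W_m$, and (3.1) gives

$$\theta'=-2q^2-W_s=-q^2-\mu^2-\theta^2,$$

which is (3.8). For $y\le0$ use the mirror construction, with $\ell_-$ in place of $\ell_+$ and $\theta\to-\theta$. By the choice of $\ell_\pm$, the function $\theta$ is continuous at $y=0$.

The profile $\mu$ has a corner at $y=0$. Smooth it within $|y|<\epsilon$, keeping $\mu(0)=\mu_*$ and keeping $\mu'$ bounded uniformly in $\epsilon$. This changes $q^2+\mu^2$ by $O(\epsilon)$ in $L^1$. By continuous dependence, for small $\epsilon$ the solution of (3.8) with the same $\theta(0)$ still exists on a neighbourhood of $[-\Delta_-,\Delta_+]$.

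We thus have smooth data solving all the constraints. Their Cauchy development is the required solution, with $\Sigma=\{y=0\}$. ∎

In these examples $\mathcal T=\gamma V$, and $\Delta_+=\Delta_-$ can approach $c(\beta)/\mu_*$. So the constant in (1.2) cannot be lowered.

### 3.4 The value of the constant

We now show that

$$c(\tfrac12)=\sqrt3,\qquad c^2\le\tfrac{12}5(1+\beta^2)\ \text{ for }\beta\ge\tfrac12,\qquad c^2\ge3+\beta^2\ \text{ for }\beta^2\ge\tfrac34.\tag{3.10}$$

For $\alpha\ge0$, define a trial function $h(\rho)\geq0$ by $\rho^2=3h+\alpha h^2$. It reaches $h=1$ at $\rho^2=3+\alpha$. With $\omega=3/(3+2\alpha h)\in(0,1]$ we have $\rho h'=(1+\omega)h$, and

$$\beta^2(\rho h')^2+\rho h'-(\rho^2-h+h^2)=h^2E(\omega),$$

$$E(\omega)=\beta^2(1+\omega)^2-1-\alpha-\tfrac23\alpha\omega.$$

If $E\le0$ on an interval $[0,\rho_1]$, then $h\le f$ there. To see this, note that $u=h-f$ obeys $\rho u'\le a(\rho)(h+f-1)u$ with $0<a\le1$, by the mean value theorem for $P$. The coefficient of $u$ is negative near $\rho=0$. So $u'\le{\rm const}\cdot u$ wherever $u>0$, and Gronwall's inequality with $u(0)=0$ gives $u\le0$. In the same way, $E\ge0$ implies $h\ge f$.

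For the upper bound take $\alpha=\frac35(4\beta^2-1)$. Then $E(1)=0$ and $E(0)=-\frac15(7\beta^2+2)$. Since $E$ is convex, $E\le0$ on $[0,1]$, and so $c^2\le3+\alpha=\frac{12}5(1+\beta^2)$. At $\beta=\frac12$ we have $\alpha=0$, and $f=\rho^2/3$ is exact.

For the lower bound take $\alpha=\beta^2$, so that $E=\beta^2(\omega^2+\frac43\omega)-1$. While $h\le1$ we have $\omega\ge3/(3+2\beta^2)$, and hence

$$E\ge\frac{(4\beta^2-3)(\beta^2+3)}{(3+2\beta^2)^2}\ge0.$$

This gives $c^2\ge3+\beta^2$.

## 4 Walls and dynamical cobordism

### 4.1 How space can end

Start from a charged cross-section and try to thicken it on both sides by more than $c(\beta)/\mu_*$. By Theorem 1, at least one of the following must occur:

1. The slice reaches a boundary or a singularity, or the effective theory (2.1), (2.2) ceases to apply.
2. It meets a source of negative energy, such as an orientifold plane.
3. Its topology changes so that it is no longer a charged band. For instance a circle of the torus shrinks, and the map $p$ fails to extend.

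This is the part of the Dynamical Cobordism lesson that can be seen in the effective theory.

### 4.2 One end or two

Let $\partial_-$ be the position of an end of the world brane which meets the slice orthogonally. The Israel condition equates its energy density with the mean curvature, $\sigma=H$. For an orbifold wall, $\sigma$ is half the tension in the covering space. The following theorem also applies when $\partial_-$ is merely a cut through a larger solution.

**Theorem 3.** *Let $\ell={\rm dist}(\partial_-,\partial_+)$. There is a point of $\partial_-$ where*

$$H\le-\frac2\kappa\,\mu F(\mu\ell).\tag{4.1}$$

*If a solution contains charged bands of arbitrarily large width with the same $\partial_-$, then $\gamma>\gamma_c$, and (1.4) holds with $\sigma=H$ at some point of $\partial_-$.*

*Proof.* Suppose $\frac\kappa2H+W(\mu,\ell)>0$ on all of $\partial_-$. By compactness, $\frac\kappa2H+W(\lambda\mu,\ell')>0$ there for some $\lambda<1$ and $\ell'<\ell$.

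Take $w=w_{\ell'}$ from Lemma 3, with $M=\lambda\mu$, $r={\rm dist}(\cdot,\partial_-)$ and $\Lambda>\frac\kappa2\max|H|$. On $\partial_-$ we have $w\ge W(\lambda\mu,\ell')$, and on $\partial_+$ we have $w=-\Lambda$. All conditions in (2.5) hold, which contradicts Lemma 1. This proves (4.1).

With $\mu_0=\min_{\partial_-}\mu$, it follows that

$$F(\mu_0\ell)\le\max_{\partial_-}\Big(-\frac{\kappa H}{2\mu}\Big).$$

The right side is finite and independent of $\ell$. If $\ell$ can be arbitrarily large, $F_\infty$ is finite, so $\beta>1$ by (3.3). At the point attaining the maximum we then have $H\le-2\mu/(\kappa\sqrt{\beta^2-1})$. Since $\gamma^2-\gamma_c^2=4\kappa(\beta^2-1)$, this is (1.4). ∎

The data (3.9) come arbitrarily close to equality in (4.1). For every $\gamma>\gamma_c$, the bound (1.4) is saturated by the familiar static scaling solution for $V=V_0e^{\gamma\phi}$,

$$ds^2=dy^2+y^{\frac{2}{(d-1)\beta^2}}\,ds^2_{{\rm Mink}_{d-1}},\qquad V(\phi(y))=\frac{2(1-\beta^{-2})}{\gamma^2y^2}.\tag{4.2}$$

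Indeed, the region $y\ge y_0$ is semi-infinite, and its boundary has

$$H=-\frac1{\kappa\beta^2y_0}=-\sqrt{\frac{8V}{\gamma^2-\gamma_c^2}}.$$

For potentials obeying (2.2), this answers the question raised in [6]: a single end requires a slope above $\gamma_c$, and every such slope admits an example. The special role of $\gamma_c$ was known from homogeneous solutions with one exponential [7, 8]. Theorem 3 shows that inhomogeneities, extra scalars and fluxes cannot lower the threshold.

### 4.3 The role of the hypotheses

Maximality can be relaxed. Write ${\rm tr}K=(d-1)\mathcal H$, where $\mathcal H$ is the local Hubble rate, and suppose that for a constant $\varepsilon\in(0,1]$

$$\tfrac12(d-1)(d-2)\,\mathcal H^2\le(1-\varepsilon)V.$$

Since $|K|^2\ge({\rm tr}K)^2/n$, the constraint gives $R\ge|d\phi|^2+2\varepsilon V$. Theorems 1 and 3 then hold with $V$ replaced by $\varepsilon V$, so $\mathcal T_*\Delta^2\le C/\varepsilon$. Some restriction on the expansion is necessary, because flat FRW solutions have infinite slices.

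The other hypotheses cannot be dropped:

- *Charge.* The AdS$_3\times\mathbf S^7$ flux vacuum of the $USp(32)$ string [19] has constant $V>0$ and contains arbitrarily wide bands. Their cross-section $\mathbf S^1\times\mathbf S^7$ has $Q=0$.
- *Bounded slope.* By Theorem 2 and (3.10), $\mathcal T_*\Delta^2$ is unbounded as $\gamma\to\infty$.
- *Positivity.* Flows between two AdS vacua have a non-zero tadpole and infinite extent on both sides.

## 5 String theory examples

In ten dimensions $\gamma_c=3/\sqrt2$, and the string coupling is $g_s=e^{\sqrt2\phi}$. The Einstein frame potential scales as $g_s^{3/2}$ for the $USp(32)$ and $U(32)$ orientifolds. It scales as $g_s^{5/2}$ for massive IIA and for the $SO(16)\times SO(16)$ heterotic string [2, 3].

For M-theory on K3 with $G_4$ flux, the 7d potential scales as ${\rm Vol}^{-12/5}$. In terms of the canonical volume modulus, ${\rm Vol}\propto e^{-2\sqrt5\phi/3}$, so $\gamma^2=64/5$.

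In all these theories the remaining bosonic fields have non-negative energy at two-derivative order. Equations (1.2) and (3.10) give:

| Theory | $d$ | $\beta^2$ | $c^2$ lies in | $\mathcal T_*\Delta^2$ is at most | Semi-infinite region |
|---|---|---|---|---|---|
| $USp(32)$, $U(32)$ | 10 | $1$ | $[4,\frac{24}5]$ | $18.2$ | impossible |
| Massive IIA, $SO(16)\times SO(16)$ | 10 | $\frac{25}9$ | $[\frac{52}9,\frac{136}{15}]$ | $57$ | needs $\sigma\le-\sqrt V$ |
| M-theory on K3 | 7 | $\frac83$ | $[\frac{17}3,\frac{44}5]$ | $52.5$ | needs $\sigma\le-\sqrt V$ |

### 5.1 Massive IIA, M-theory on K3 and the heterotic string

In the last two rows $\gamma^2-\gamma_c^2=8$, so (1.4) reads $\sigma\le-\sqrt V$. For massive IIA, the solution (4.2) is the BPS background ending on an O8/D8 system [20]. It has $V=64/(625y^2)$ and $\sigma=-8/(25y)$, and saturates the bound.

Thus no arrangement of NSNS and RR fluxes or inhomogeneities lets a wall that is everywhere less negative than the BPS value bound a semi-infinite charged region. The $SO(16)\times SO(16)$ string obeys the same inequality, although it has no supersymmetry.

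### 5.2 The $USp(32)$ string

This theory lies exactly at $\beta=1$. The two ends of the Dudas–Mourad solution [2] are therefore not an artifact of its symmetry. Every configuration with a maximal slice and charged cross-sections must stop on both sides, whatever gauge and 3-form backgrounds are turned on. Quantitatively, (3.6) bounds one side in terms of the other:

$$\mu_*\Delta_+\le F^{-1}\big(-F(\mu_*\Delta_-)\big)<\infty.$$

It was suggested in [3] that $\alpha'$ corrections smooth out the weakly coupled singularity of this solution and join it to a mirror copy. The warp factor grows away from that singularity, so the resulting neck would have $H>0$ on both boundaries. Lemma 1 with $w=0$ excludes a charged band of this kind obeying (2.3). Any such resolution must therefore supply negative effective energy density, alter the topology so that the neck is no longer a charged band, or be non-geometric.

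## A The Dirac operator on a charged band

We prove Lemma 1, following the method of [12, 13]. Assume that $w$ and $\delta$ as in (2.5) exist.

**The index.** Let $n$ be odd first. Then $k$ is even, since $Q\ne0$ requires $k\equiv n-1$ mod 4.

Pull back the covering $\mathbf R^k/N\mathbf Z^k\to\mathbf T^k$ by $p$ to obtain an $N^k$-fold cover $X_N$ of $X$. The conditions (2.5) lift to $X_N$ with the same $\delta$. The large torus carries a line bundle with Chern form $\Omega/N^2$, where $\Omega=\sum_jdx^{2j-1}\wedge dx^{2j}$. Let $D$ be the Dirac operator on $X_N$ twisted by the pullback of this bundle. The twisting curvature is uniformly $O(N^{-2})$.

By the Atiyah–Singer theorem, the chiral Dirac operator on $\partial_-X_N$ has index

$$N^k\int_{\partial_-}\hat A\wedge e^{p^*\Omega/N^2}.\tag{A.1}$$

This is a polynomial in $N$ with constant term $\pm Q$, so it is non-zero for all large $N$.

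We write Clifford multiplication with a dot, with $v\cdot v\cdot=-|v|^2$. Let $\nu$ be the outward normal, and impose

$$i\nu\cdot\psi=\pm\psi\quad\text{on }\partial_\pm.\tag{A.2}$$

We use Theorem B of Freed [21]. It concerns a twisted Dirac operator on a compact odd-dimensional spin manifold, with a choice of chirality on each boundary component. It states that the index is, up to sign, the sum of the boundary Dirac indices over the components with one given choice.

Hence $D$ with the elliptic boundary condition (A.2) has index equal to (A.1), up to sign. So does $D+iw$, since $w$ is bounded. We now show that this index vanishes for large $N$.

**The estimate.** Let $e_a$ be an orthonormal frame of the boundary, and define

$$\mathcal B=\nabla_\nu+\nu\cdot D=\sum_a\nu\cdot e_a\cdot\nabla_a.$$

The Clifford relations give $\{\mathcal B,\nu\cdot\}=-H\,\nu\cdot$. For either sign in (A.2), it follows that $\langle\mathcal B\psi,\psi\rangle=-\frac12H|\psi|^2$. Integrating the Lichnerowicz formula produces the boundary term $-\int\langle\mathcal B\psi,\psi\rangle$, so

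$$\|D\psi\|^2=\|\nabla\psi\|^2+I+O(N^{-2})\|\psi\|^2,\qquad I=\int\frac R4|\psi|^2+\int_\partial\frac H2|\psi|^2.\tag{A.3}$$

By Cauchy–Schwarz, $|\nabla\psi|^2\ge|D\psi|^2/n$. Since $\kappa=n/(n-1)$, we obtain

$$\|D\psi\|^2\ge\kappa I-O(N^{-2})\|\psi\|^2.\tag{A.4}$$

One more integration by parts gives

$$\|(D+iw)\psi\|^2=\|D\psi\|^2+\int\Big(w^2|\psi|^2+\langle i\,dw\cdot\psi,\psi\rangle\Big)-\int_\partial w\,\langle i\nu\cdot\psi,\psi\rangle.\tag{A.5}$$

Combining (A.2), (A.4) and (A.5),

$$\|(D+iw)\psi\|^2\ge\int\Big(\frac\kappa4R+w^2-|dw|-O(N^{-2})\Big)|\psi|^2+\sum_\pm\int_{\partial_\pm}\Big(\frac\kappa2H\mp w\Big)|\psi|^2.$$

By (2.5), the right side is at least $\frac\delta2\|\psi\|^2$ for large $N$. This extends by density from smooth spinors to the Sobolev domain of the operator, so the kernel is trivial.

The adjoint is $D-iw$ with the signs in (A.2) reversed. It obeys the same estimate, so the cokernel is also trivial. The index vanishes, which is a contradiction.

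**Even $n$.** Now $k$ is odd. Apply the construction to $X\times\mathbf S^1$, with the product metric and the map $p\times{\rm id}$ to $\mathbf T^{k+1}$. The quantities $Q$, $R$, $H$ and $|dw|$ are unchanged. We only need to recover (A.4) with the same $\kappa$.

Let $D_\parallel$ and $\nabla_\parallel$ be the parts of $D$ and $\nabla$ along $X$. On each slice at a fixed point of the circle, the derivations of (A.3) and (A.4) apply to $D_\parallel$ and $\nabla_\parallel$. Integrate them over the circle, and compare with (A.3) for the full operator. Up to terms $O(N^{-2})\|\psi\|^2$,

$$\|D\psi\|^2=\|\nabla\psi\|^2+I\ \ge\ \|\nabla_\parallel\psi\|^2+I=\|D_\parallel\psi\|^2\ \ge\ \kappa I.$$

This is (A.4), and the rest of the argument is unchanged. ∎

## References

[1] W. Fischler, L. Susskind, Phys. Lett. B 171 (1986) 383.

[2] E. Dudas, J. Mourad, *Brane solutions in strings with broken supersymmetry and dilaton tadpoles*, hep-th/0004165.

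[3] G. Buratti, M. Delgado, A. M. Uranga, *Dynamical Tadpoles, Stringy Cobordism, and the SM from Spontaneous Compactification*, arXiv:2104.02091.

[4] J. McNamara, C. Vafa, *Cobordism Classes and the Swampland*, arXiv:1909.10355.

[5] G. Buratti, J. Calderón-Infante, M. Delgado, A. M. Uranga, *Dynamical Cobordism and Swampland Distance Conjectures*, arXiv:2107.09098.

[6] R. Angius, J. Calderón-Infante, M. Delgado, J. Huertas, A. M. Uranga, *At the End of the World: Local Dynamical Cobordism*, arXiv:2203.11240.

[7] J. Mourad, A. Sagnotti, arXiv:2109.12328 and arXiv:2606.04542; I. Basile, S. Raucci, S. Thomée, arXiv:2209.10553.

[8] S. Raucci, arXiv:2206.06399; R. Blumenhagen, C. Kneissl, C. Wang, arXiv:2303.03423.

[9] R. Angius, A. Makridou, A. M. Uranga, *Intersecting end of the world branes*, arXiv:2312.16286.

[10] J. Calderón-Infante, G. Cheng, A. Herráez, T. Van Riet, arXiv:2603.18133; A. Makridou, A. J. Puga Gómez, arXiv:2605.06793.

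[11] M. Reiris, *On static solutions of the Einstein-Scalar Field equations*, arXiv:1507.04570.

[12] M. Gromov, H. B. Lawson, Ann. Math. 111 (1980) 209 and Publ. Math. IHÉS 58 (1983) 83; M. Gromov, *Metric inequalities with scalar curvature*, Geom. Funct. Anal. 28 (2018) 645.

[13] S. Cecchini, R. Zeidler, *Scalar and mean curvature comparison via the Dirac operator*, arXiv:2103.06833.

[14] R. Zeidler, arXiv:1905.08520; D. Räde, arXiv:2104.10120; P. Shi, arXiv:2501.17511.

[15] X. Chai, X. Wan, arXiv:2206.02624; D. Liu, arXiv:2307.07278; S. Hirsch, D. Kazaras, M. Khuri, Y. Zhang, arXiv:2301.08270; X. Chai, Y. Sun, arXiv:2604.04052.

[16] B. McInnes, *Inflation, Large Branes, and the Shape of Space*, hep-th/0410115.

[17] W. Boucher, Nucl. Phys. B 242 (1984) 282; P. K. Townsend, Phys. Lett. B 148 (1984) 55; S. Raucci, *Fake supersymmetry with tadpole potentials*, arXiv:2304.12717.

[18] E. Hille, *Ordinary Differential Equations in the Complex Domain*, Wiley (1976).

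[19] J. Mourad, A. Sagnotti, *AdS Vacua from Dilaton Tadpoles and Form Fluxes*, arXiv:1612.08566.

[20] J. Polchinski, E. Witten, *Evidence for Heterotic-Type I String Duality*, hep-th/9510169.

[21] D. S. Freed, *Two Index Theorems in Odd Dimensions*, dg-ga/9601005.
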